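\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\loss}{loss}
\newenvironment{cproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\diamondsuit$}}{\end{proof}}

\title{A Flexible Version of the Erd\H{o}s--Rubin--Taylor Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an $L$-colorable graph, where $|L(v)|\ge\deg(v)$ for every vertex $v$. We prove that there is a random $L$-coloring in which each vertex $v$ receives each color $c$ with probability at least $\epsilon/|L(v)|$, unless no $L$-coloring at all gives $c$ to $v$. Here $\epsilon>0$ is an absolute constant, and the degrees of $G$ are unrestricted. Thus, for such lists, the only obstacle to flexibility is a single request that cannot be satisfied. As a consequence, we characterize flexible degree choosability, which solves a problem of Bradshaw, Masa\v{r}\'ik, and Stacho: a connected graph of maximum degree $\Delta\ge1$ is flexibly degree choosable if and only if deleting a vertex never leaves a component that is a Gallai tree. In that case the weighted flexibility proportion is of order $1/\Delta$, which is best possible. We also show that, for every $k\ge 2$, graphs of treewidth $k$ are not flexibly DP-$(k+1)$-colorable, although every single request can be satisfied. For $k=2$, our examples are outerplanar.
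\end{abstract}

\maketitle

\section{Introduction}

A \emph{list assignment} $L$ on a graph $G$ gives each vertex $v$ a finite set $L(v)$ of colors. An \emph{$L$-coloring} chooses a color $\phi(v)\in L(v)$ at each vertex so that adjacent vertices get different colors. In the precoloring extension problem, the colors of some vertices are prescribed in advance, and even a few prescriptions may be impossible to meet together. Dvo\v{r}\'ak, Norin, and Postle~\cite{DNP} proposed to treat the prescriptions as preferences, and to ask for a coloring that meets a fixed proportion of them.

Formally, a \emph{request} names a color from $L(v)$ for each vertex $v$ of some set $R$. The graph $G$ is \emph{$\delta$-flexible} with respect to $L$ if, for every request, some $L$-coloring uses the named color on at least $\delta|R|$ vertices. A \emph{weighted request} $w$ gives a nonnegative weight to each pair $(v,c)$ with $c\in L(v)$, and the weight of a coloring is $w(\phi)=\sum_v w(v,\phi(v))$. The graph $G$ is \emph{weighted $\delta$-flexible} with respect to $L$ if, for every $w$, some $L$-coloring has weight at least $\delta\sum_{v,c}w(v,c)$. By linearity of expectation, this holds whenever some random $L$-coloring uses every pair $(v,c)$ with probability at least $\delta$.

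The main theme of the subject is whether the classical list coloring theorems remain true, with the same list sizes, when requests are added. With one extra color this is often known. For instance, $d$-degenerate graphs are flexible for lists of size $d+2$~\cite{DNP}, with better proportions obtained in~\cite{KMMP,CC,Adak}. Cambie, Cames van Batenburg, Davies, and Kang~\cite{CCDK} showed that if $|L(v)|\ge\deg(v)+1$ for all $v$, then some random $L$-coloring is uniform on every list.

For lists of size $\deg(v)$, the classical theorem is due to Borodin~\cite{Borodin} and to Erd\H{o}s, Rubin, and Taylor~\cite{ERT}. It says that a connected graph is colorable from all such lists unless it is a \emph{Gallai tree}, that is, unless each of its blocks is a complete graph or an odd cycle. Bradshaw, Masa\v{r}\'ik, and Stacho~\cite{BMS} proved a flexible version of its best known special case, Brooks' theorem. They showed that a connected graph of maximum degree $\Delta\ge3$, other than $K_{\Delta+1}$, is $\frac1{6\Delta}$-flexible and weighted $\frac1{2\Delta^4}$-flexible for lists of size $\min\{\deg(v)+1,\Delta\}$.

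\subsection{Our Results}

The theorem of~\cite{BMS} still gives an extra color to every vertex of degree less than $\Delta$. Its authors observed that this color cannot simply be removed. Even cycles and the diamond are not Gallai trees, yet they have lists of size $\deg(v)$ and requests of which none can be satisfied. They posed the following problem.

\begin{question}[\cite{BMS}]\label{q:degree}
Is there a characterization of the graphs that are flexibly degree choosable, and how close is it to the theorem of Erd\H{o}s, Rubin, and Taylor?
\end{question}

Call a pair $(v,c)$ \emph{feasible} if some $L$-coloring gives the color $c$ to $v$. The examples above fail to be flexible for the simplest possible reason, namely that some pair is not feasible. This led to a second problem.

\begin{question}[\cite{BMS}]\label{q:single}
Can flexibility fail in a setting where every precoloring of a single vertex extends?
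\end{question}

In Section~\ref{s:degree}, we prove our main result (Theorem~\ref{thm:main}). It states that if $|L(v)|\ge\deg(v)$ for all $v$ and $G$ is $L$-colorable, then some random $L$-coloring $\phi$ satisfies
\[
\Pr[\phi(v)=c]\ \ge\ \frac{\epsilon}{|L(v)|}\qquad\text{for every feasible pair }(v,c),
\]
where $\epsilon>0$ is an absolute constant. The bound at $v$ depends only on the list of $v$, however large the degrees are elsewhere. It is within a constant factor of the bound that~\cite{CCDK} obtains with an extra color at every vertex.

For these lists, the answer to Question~\ref{q:single} is therefore negative, and this holds for each list assignment separately. A complete answer to Question~\ref{q:degree} follows (Corollary~\ref{cor:char}): instead of $G$ itself, it is the components of the graphs $G-v$ that must not be Gallai trees. The weighted proportion in the theorem of~\cite{BMS} also improves from order $\Delta^{-4}$ to the optimal order $\Delta^{-1}$ (Corollary~\ref{cor:brooks}).

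In Section~\ref{s:tw}, we turn to treewidth. Graphs of treewidth $2$ are weighted $\frac13$-flexible for lists of size $3$~\cite{BMS}, and the same paper asks whether graphs of treewidth $k$ are flexible for lists of size $k+1$. We settle this question for DP-coloring, the generalization of list coloring introduced in~\cite{DP}, whose flexible version was studied in~\cite{BCK}. Cambie and Cames van Batenburg~\cite{CC} proved that $k+1$ colors give the optimal proportion $\frac1{k+1}$ for DP-colorings of graphs of pathwidth $k$, and that this exact proportion can fail for treewidth. We show that for treewidth $k\ge2$ no positive proportion is possible (Theorem~\ref{thm:tw}). In our examples every pair is feasible, so in this setting Question~\ref{q:single} has a positive answer, already for outerplanar graphs.

\subsection{Preliminaries}

All graphs are finite and simple, and they need not be connected. We often identify a vertex set with the subgraph that it induces, and we write $A+r$ for $A\cup\{r\}$. A \emph{degree assignment} is a list assignment with $|L(v)|\ge\deg(v)$ for all $v$.

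We call complete graphs and odd cycles \emph{basic}, and we regard a triangle as a complete graph rather than a cycle. A basic graph $B$ is regular, and we denote its degree by $d(B)$. It cannot be colored with $d(B)$ colors, but it can after any one vertex is deleted. An \emph{end-block} of a connected graph is a block with at most one cut-vertex. We use the classical theorem in the following form.

\begin{theorem}[\cite{Borodin,ERT}; see also~\cite{Thomassen}]\label{thm:ERT}
Let $A$ be a connected graph with a degree assignment $L$. Then $A$ is not $L$-colorable if and only if $A$ is a Gallai tree and there are sets $M_K$ of size $d(K)$, one for each block $K$, such that each list $L(v)$ is the disjoint union of the sets $M_K$ with $v\in K$.
\end{theorem}

In particular, $A$ is $L$-colorable if $|L(v)|>\deg(v)$ for some vertex $v$.

Given a weighted request $w$, define the \emph{value} of a pair $(v,c)$ to be $w(v,c)/|L(v)|$ if the pair is feasible, and $0$ otherwise. For a vertex or a vertex set $S$, let $\val(S)$ be the total value of the pairs at $S$. Let $\val(G)=\val(V(G))$.

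\begin{lemma}\label{lem:minimax}
Let $G$ be $L$-colorable. Suppose that for every weighted request $w$, some $L$-coloring has weight at least $\epsilon\val(G)$. Then some random $L$-coloring $\phi$ satisfies $\Pr[\phi(v)=c]\ge\epsilon/|L(v)|$ for every feasible pair $(v,c)$.
\end{lemma}

\begin{proof}
Consider the zero-sum game in which the first player picks an $L$-coloring $\phi$ and the second picks a feasible pair $(v,c)$. The first player wins $|L(v)|$ if $\phi(v)=c$, and nothing otherwise. For a mixed strategy $q$ of the second player, let $w(v,c)=q(v,c)|L(v)|$. Then $\val(G)=1$, so the first player has a reply that wins at least $\epsilon$ in expectation. The lemma follows from the minimax theorem.
\end{proof}

\section{Graphs with Lists of Degree Size}\label{s:degree}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $\epsilon>0$ with the following property. Let $L$ be a degree assignment on a graph $G$, and suppose that $G$ is $L$-colorable. Then there is a probability distribution on the $L$-colorings $\phi$ of $G$ such that
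\[
\Pr[\phi(v)=c]\ge\frac{\epsilon}{|L(v)|}
\]
for every feasible pair $(v,c)$.
\end{theorem}

One cannot take $\epsilon=1$. In a triangle with lists $\{1,2\}$, $\{1,2,3\}$, $\{1,2,3\}$, every pair is feasible, but the color $1$ cannot be used $\frac12+\frac13+\frac13$ times on average.

We give two consequences before the proof. Say that $G$ is \emph{(weighted) $\delta$-flexibly degree choosable} if it is (weighted) $\delta$-flexible with respect to every $L$ with $|L(v)|=\deg(v)$ for all $v$. Below, $\epsilon$ is the constant of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:char}
For a connected graph $G$ of maximum degree $\Delta\ge1$, the following are equivalent.
\begin{enumerate}
\item $G$ is $\delta$-flexibly degree choosable for some $\delta>0$.
\item There is no vertex $v$ such that a component of $G-v$ is a Gallai tree.
\item $G$ is weighted $\frac{\epsilon}{\Delta}$-flexibly degree choosable.
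\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that a component $A$ of $G-v$ is a Gallai tree. Give $A$ uncolorable lists as in Theorem~\ref{thm:ERT}, and add a new color $c$ to the lists of the neighbors of $v$ in $A$. Choose the other lists so that $c\in L(v)$. The request that names only the color $c$ at $v$ cannot be satisfied. So (1) implies (2).

If (2) holds, then every precoloring of one vertex extends by Theorem~\ref{thm:ERT}, and Theorem~\ref{thm:main} gives (3). Clearly (3) implies (1).
\end{proof}

For example, a $3$-connected graph satisfies these conditions unless it consists of a complete graph or an odd cycle together with one more vertex. No graph has a weighted proportion larger than $1/\Delta$, as one sees by putting equal weights on the colors of one vertex of degree $\Delta$.

\begin{corollary}\label{cor:brooks}
Let $G\not\cong K_{\Delta+1}$ be a connected graph of maximum degree $\Delta\ge3$, and let $|L(v)|=\min\{\deg(v)+1,\Delta\}$ for all $v$. Then $G$ is weighted $\frac{\epsilon}{\Delta}$-flexible with respect to $L$.
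\end{corollary}

\begin{proof}
Every pair is feasible, by the theorem of~\cite{BMS} quoted in the introduction. Now apply Theorem~\ref{thm:main}.
\end{proof}

Like the proof in~\cite{CCDK}, our proof colors one vertex and applies induction to the rest. We choose this vertex by its weight relative to its list size, as in the greedy algorithms for weighted independent sets~\cite{STY}. The difficulty is that coloring one vertex can make pairs infeasible arbitrarily far away. We show that these pairs are few on average, except along certain strings of basic graphs, and that a whole string can be treated like a single vertex.

\medskip

We now begin the proof of Theorem~\ref{thm:main}. The constant $\epsilon\in(0,1]$ will be chosen at the end, and no other constant depends on it. By Lemma~\ref{lem:minimax}, it suffices to find an $L$-coloring of weight at least $\epsilon\val(G)$ for each $w$. For the rest of the section, let $(G,L,w)$ be a counterexample to this statement with the fewest vertices.

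\begin{claim}\label{cl:pendant}
There is no induced basic subgraph $E$ with $d(E)\ge1$ and a vertex $x\in E$ such that the vertices of $E-x$ have no neighbors outside $E$ and all have the same list $M$ of size $d(E)$.
\end{claim}

\begin{cproof}
Suppose otherwise. Since $E$ cannot be colored from $M$, no $L$-coloring gives $x$ a color in $M$. Delete $E-x$, and remove $M$ from $L(x)$. The result is a colorable graph with a degree assignment, and no pair at a remaining vertex has lost value. Color it by minimality. Then color $E-x$ from $M$, and apply a uniformly random permutation of $M$ to $E-x$. Each pair at $E-x$ is used with probability $1/|M|$. So the expected weight is at least $\epsilon\val(G)$, a contradiction.
\end{cproof}

\begin{claim}\label{cl:path}
There is no induced path $u_1u_2u_3u_4$ whose vertices all have degree $2$ in $G$ and the same list of size~$2$.
\end{claim}

\begin{cproof}
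Suppose otherwise, and let $u_5$ be the other neighbor of $u_4$. Every $L$-coloring has $\phi(u_3)=\phi(u_1)$ and $\phi(u_4)=\phi(u_2)$. Delete $u_3$ and $u_4$, add the edge $u_2u_5$, and add the weights at $u_3$ and $u_4$ to those at $u_1$ and $u_2$, respectively. The colorings of the two graphs are in a weight-preserving bijection, and the total value is unchanged. This gives a smaller counterexample.
\end{cproof}

\begin{definition}\label{def:string}
A \emph{string} consists of distinct vertices $x_0,\dots,x_m$, induced basic subgraphs $B_1,\dots,B_m$ of $G$, and color sets $M_1,\dots,M_m$ with $|M_i|=d(B_i)$, such that:
\begin{itemize}
\item $x_{i-1},x_i\in B_i$, the graphs $B_i$ and $B_{i+1}$ share only $x_i$, and the graphs $B_i$ are otherwise disjoint;
\item every \emph{inner} vertex of $B_i$, meaning a vertex other than $x_{i-1}$ and $x_i$, has the list $M_i$ and no neighbors outside $B_i$;
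\item for $0<i<m$, the list of $x_i$ is the disjoint union of $M_i$ and $M_{i+1}$, and $x_i$ has no neighbors outside $B_i\cup B_{i+1}$.
\end{itemize}
The string is \emph{active} if $m\ge2$ and some $L$-coloring gives $x_m$ a color in $M_m$. Its \emph{yield} is then
\[
\sum_{i=1}^{m-1}\ \sum_{v\in B_i-x_{i-1}}\ \sum_{c\in M_i}\frac{w(v,c)}{|M_i|}.
\]
\end{definition}

Initial segments and reversals of strings are strings. The yield is at least the total value of the pairs that occur in its definition. Let $\mu$ be the largest number that is either the value of a vertex or the yield of an active string.

A \emph{triplet} is a set of three vertices with the same closed neighborhood in $G$ and the same list.

\begin{claim}\label{cl:string}
In any string, the vertices that do not belong to a triplet inside the string have total value at most $24\mu$.
\end{claim}

\begin{cproof}
Let $t$ be the largest index such that $x_t$ has a feasible color in $M_t$, with $t=0$ if there is none. Let $s$ be the smallest index such that $x_s$ has a feasible color in $M_{s+1}$, with $s=m$ if there is none. If $t+1<m$, then the feasible colors of $x_{t+1}$ lie in $M_{t+2}$. Hence $s\le t+1$ in all cases.

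If $t\ge2$, then the string $B_1,\dots,B_t$ is active. So the pairs $(v,c)$ with $v\in B_i-x_{i-1}$, $c\in M_i$, and $i\le t-1$ have total value at most $\mu$. By symmetry, so do the pairs with $v\in B_i-x_i$, $c\in M_i$, and $i\ge s+2$.

Every other feasible pair in the string is at one of $x_0,x_s,x_t,x_m$, or at an inner vertex of some $B_i$ with $t\le i\le t+2$. If $B_i$ is a cycle, then it has at most six inner vertices, by Claim~\ref{cl:path}. If $B_i$ is complete, then any three of its inner vertices form a triplet. So the total is at most $(2+4+18)\mu$.
\end{cproof}

For a feasible pair $(p,b)$, let $\loss(p,b)$ be the total value of the pairs $(r,a)$ with $r\ne p$ such that no $L$-coloring has both $\phi(p)=b$ and $\phi(r)=a$. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:loss}
There is an absolute constant $C$ with the following property. Let $p\in V(G)$, let $\Omega$ be a set of colors that are feasible at $p$, and let $D$ be the set of neighbors of $p$ whose lists meet $\Omega$. Then
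\[
\sum_{b\in\Omega}\loss(p,b)\le C|D|\mu .
\]
\end{lemma}

\begin{proof}
Let $H=G-p$. In this proof, a \emph{triplet vertex} is a member of a triplet that does not contain $p$. For a vertex set $S$, let $\val^-(S)$ be the total value of the vertices of $S$ that are not triplet vertices.

An \emph{obstruction} is a tuple $(b,r,a,A)$ such that:
\begin{itemize}
\item $b\in\Omega$, and $(r,a)$ is a feasible pair with $r\ne p$;
\item $A$ is a component of $H-r$;
\item $A$ cannot be colored once $b$ is removed from the lists of the neighbors of $p$ and $a$ is removed from the lists of the neighbors of $r$.
\end{itemize}
The lost pairs $(r,a)$ with $r$ adjacent to $p$ and $a=b$ contribute at most $\val(D)\le|D|\mu$ to the sum in the lemma. Every other feasible pair $(r,a)$ counted in $\loss(p,b)$ occurs in an obstruction $(b,r,a,A)$.

In Claims~\ref{cl:colors}--\ref{cl:cover}, we fix an obstruction $(b,r,a,A)$. Since $(p,b)$ and $(r,a)$ are both feasible, both $p$ and $r$ have neighbors in $A$. By Theorem~\ref{thm:ERT}, $A$ is a Gallai tree, and its blocks $K$ have color sets $M_K$ of size $d(K)$ such that, for each $u\in A$,
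\begin{equation}\label{eq:lists}
\begin{gathered}
\text{$L(u)$ is the disjoint union of the sets $M_K$ with $u\in K$,}\\
\text{of $\{b\}$ if $u$ is adjacent to $p$, and of $\{a\}$ if $u$ is adjacent to $r$.}
\end{gathered}
\end{equation}
In particular, the neighbors of $p$ in $A$ are exactly the vertices of $A\cap D$.

\begin{claim}\label{cl:colors}
There are at most $|A\cap D|$ colors $b'$ such that $(b',r,a,A)$ is an obstruction.
\end{claim}

\begin{cproof}
Otherwise, take these colors as the list of $p$, and remove $a$ from the lists of the neighbors of $r$ in $A$. This is a degree assignment on the connected graph $A+p$, and the list of $p$ is larger than its degree. So $A+p$ is colorable, a contradiction.
\end{cproof}

\begin{claim}\label{cl:triplet}
The vertex $r$ is not a triplet vertex.
\end{claim}

\begin{cproof}
Suppose that $\{r,z,z'\}$ is a triplet in $H$. Since $r$ has a neighbor in $A$, both $z$ and $z'$ lie in $A$. They have the same closed neighborhood, so they are non-cut-vertices of one block $K$ of $A$, and $K$ is complete. Moreover, $K$ is the neighborhood of $r$ in $H$. Thus $A+r$ is a component of $H$, and it is a Gallai tree in which $K+r$ is a block. Give this block the color set $M_K\cup\{a\}$. By \eqref{eq:lists}, the equality $L(r)=L(z)$, and Theorem~\ref{thm:ERT}, the graph $A+r$ cannot be colored once $p$ has the color $b$. This contradicts the feasibility of $(p,b)$.
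\end{cproof}

It follows that a triplet in $H$ that meets $A$ consists of three non-cut-vertices of one complete block of $A$.

We pay for obstructions with charges on $D$. For $u\in D$, obtain $L^*(u)$ from $L(u)$ by removing $L(z)$ for every triplet vertex $z$ that is adjacent to $u$ but not to $p$. For each color $c$, let
\[
\pi_c(u)=\frac{\mathbf 1[c\in L(u)]}{|L(u)|}+\frac{\mathbf 1[c\in L^*(u)]}{|L^*(u)|},
\]
where the second term is $0$ if $L^*(u)$ is empty. For a vertex set $S$, let $\pi_c(S)=\sum_{u\in S\cap D}\pi_c(u)$. The charges do not depend on the obstruction, and
\begin{equation}\label{eq:budget}
\sum_{c}\pi_c(S)\le 2|S\cap D|.
\end{equation}

Call a vertex of $A$ \emph{ordinary} if it is neither a cut-vertex of $A$ nor a neighbor of $r$. As an exception, if $A+r$ is complete, call every vertex of $A$ ordinary.

\begin{claim}\label{cl:pay}
Let $u\in A\cap D$ lie in at most two blocks of $A$, each of which has at most two vertices that are not ordinary. Let $S$ consist of $u$ and the ordinary vertices of these blocks. Then $\pi_b(S)\ge\frac1{16}$.
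\end{claim}

\begin{cproof}
Let $K$ be a block containing $u$. By \eqref{eq:lists}, the ordinary vertices of $K$ that are not adjacent to $p$ all have the same list, and this list contains $M_K$ but not $b$. A triplet vertex adjacent to $u$ lies in $A$ by Claim~\ref{cl:triplet}. Its triplet lies in a block containing $u$, so one of its three members is ordinary, and hence all are. Therefore $b\in L^*(u)$.

Suppose that $K$ is complete. If at least three ordinary vertices of $K$ are not adjacent to $p$, then they are triplet vertices, and $M_K$ is disjoint from $L^*(u)$. If not, then at least $|K|-4$ ordinary vertices of $K$ are adjacent to $p$. Each of them has a list of size at most $|K|+1$ that contains $b$. So $\pi_b(S)\ge\frac12$ if $|K|\ge9$.

We may thus assume that $|M_K\cap L^*(u)|\le7$ for each block $K$ containing $u$; for cycles this is automatic. Then $|L^*(u)|\le16$ by \eqref{eq:lists}, and so $\pi_b(u)\ge\frac1{16}$.
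\end{cproof}

\begin{claim}\label{cl:cover}
There is an absolute constant $C_0\ge1$ such that, if the neighbors of $r$ in $A$ can be covered by seven cliques, then
\[
\val^-(A)\le C_0\bigl(1+\pi_b(A)\bigr)\mu .
\]
\end{claim}

\begin{cproof}
Write $\pi=\pi_b(A)$. Blocks and cut-vertices refer to $A$, and we may assume that the seven cliques lie in $A$.

We first bound the number $\lambda$ of end-blocks. Suppose that $A$ has more than one block. At most seven end-blocks have a non-cut-vertex adjacent to $r$, since non-cut-vertices of different blocks are not adjacent. By Claim~\ref{cl:pendant} and \eqref{eq:lists}, every other end-block has a non-cut-vertex adjacent to $p$. By Claim~\ref{cl:pay}, the non-cut-vertices of such a block carry charge at least $\frac1{16}$. Hence $\lambda\le7+16\pi$, and this is also true if $A$ is a single block.

In the block-cut tree of $A$, the degrees of the nodes of degree at least three sum to at most $3\lambda$. \emph{Mark} every block that is an end-block, has at least three cut-vertices, or contains a vertex lying in at least three blocks. Also, for each of the seven cliques, mark one block that contains it. At most $4\lambda+7$ blocks are marked, and every neighbor of $r$ in $A$ lies in a marked block. Each unmarked block has exactly two cut-vertices, each of these lies in exactly two blocks, and all its other vertices are ordinary.

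Next, consider an unmarked block $K$ containing a vertex $u\in D$ that lies in no marked block. Claim~\ref{cl:pay} applies to $u$. So $K$ and the unmarked blocks that meet $K$ together carry charge at least $\frac1{16}$. Each vertex is counted in this way for at most four blocks $K$. Hence there are at most $64\pi$ such blocks, and we now mark them too. In total, $O(1+\pi)$ blocks are marked.

The blocks that remain unmarked form paths of the block-cut tree joining marked blocks. There are fewer such paths than marked blocks. A vertex in no marked block is adjacent to neither $p$ nor $r$, so each path is a string of $G$ by \eqref{eq:lists}. By Claim~\ref{cl:string}, these strings contribute $O(1+\pi)\mu$ to $\val^-(A)$.

It remains to show that the marked blocks contain $O(1+\pi)$ vertices that are not triplet vertices.
\begin{itemize}
\item The number of cut-vertices in a marked block, summed over the marked blocks, is at most $3\lambda$ plus twice the number of marked blocks.
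\item In a complete block, the non-cut-vertices form four classes according to their adjacency to $p$ and $r$. By \eqref{eq:lists}, any three vertices of one class form a triplet. So at most eight non-cut-vertices of the block are not triplet vertices.
\item In a cycle block, call a vertex \emph{special} if it is a cut-vertex or is adjacent to $p$ or $r$. By Claim~\ref{cl:path}, at least a quarter of the vertices of the cycle are special. Over all cycle blocks, at most $14$ non-cut-vertices are adjacent to $r$. At most $4\pi$ are adjacent to $p$, since each of these has a list of size at most $4$ containing $b$.
\end{itemize}
Every vertex has value at most $\mu$, and the claim follows.
\end{cproof}

We now sum over all obstructions. For an obstruction $(b,r,a,A)$, all edges between $r$ and $A$ lie in one block $B$ of $H$, which we call its \emph{root block}. We have $B\subseteq A+r$, so $B-r$ is a Gallai tree. Every other block of $H$ that meets $A$ is a block of $A$, and hence is basic. We treat the obstructions in two groups.

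\medskip
\noindent\emph{Obstructions whose root block is basic.}
Here the neighbors of $r$ in $A$ are covered by two cliques, so Claim~\ref{cl:cover} applies. We also have $\pi_b(A)\ge\frac1{16}$, for the following reasons.
\begin{itemize}
\item If $A+r\ne B$, then $A+r$ has an end-block $E\ne B$. Let $x$ be its cut-vertex in $A+r$. The vertices of $E-x$ are ordinary, and one of them is adjacent to $p$ by Claim~\ref{cl:pendant}. So Claim~\ref{cl:pay} applies.
\item If $A+r$ is complete, then Claim~\ref{cl:pay} applies to any vertex of $A\cap D$.
\item If $A+r$ is a cycle, then any vertex of $A\cap D$ has a list of size $3$ containing $b$.
\end{itemize}
Consequently,
\begin{equation}\label{eq:basic}
\val^-(A+r)\le(16+17C_0)\,\pi_b(A)\,\mu .
\end{equation}

Fix $b$, and consider two such obstructions $(b,r,a,A)$ and $(b,r',a',A')$ with $A\cap A'\ne\emptyset$. If $r'\notin A$, then $A\subseteq A'$. If $r\notin A'$, then $A'\subseteq A$. Otherwise, $A\cup A'$ is a component of $H$. So in each component of $H$, either the maximal sets $A$ are pairwise disjoint, or two of them cover the component. Select all the maximal sets in the first case, and those two in the second.

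No vertex lies in more than two selected sets. Moreover, the sets $A+r$ of the selected obstructions contain the vertex $r'$ of every obstruction $(b,r',a',A')$ in this group. By Claim~\ref{cl:triplet} and \eqref{eq:basic}, the group contributes at most $2(16+17C_0)\pi_b(D)\mu$ to $\loss(p,b)$. By \eqref{eq:budget}, the sum over $b$ is $O(|D|\mu)$.

\medskip
\noindent\emph{Obstructions whose root block is not basic.}
For such a root block $B$, let $Z_B$ be the set of vertices $r$ that occur in obstructions with root block $B$, over all $b\in\Omega$. Let $A_B$ be the union of the corresponding sets $A$.

The sets $A_B$ are pairwise disjoint. Indeed, suppose that $(b,r,a,A)$ and $(b',r',a',A')$ have non-basic root blocks $B$ and $B'$, and that $A$ meets $A'$. If $r'\in A$, then $B'$ meets $A$. Otherwise $A\subseteq A'$, and $B$ meets $A'$. In both cases $B=B'$, since the root block is the only non-basic block that meets the set of an obstruction.

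Let $C_1=2C_0+1$. It now suffices to show that the obstructions with root block $B$ contribute at most $2C_1|A_B\cap D|\mu$ to the sum in the lemma.

Suppose first that $\val(Z_B)\le C_1\mu$. The set $A$ is determined by $r$ and $B$. So by Claim~\ref{cl:colors}, each pair $(r,a)$ with $r\in Z_B$ is counted for at most $|A_B\cap D|$ colors $b$, and we are done.

Suppose now that $\val(Z_B)>C_1\mu$, so that $|Z_B|\ge3$. Take any obstruction $(b,r,a,A)$ with root block $B$, and two further vertices $r',r''\in Z_B$. As $B$ is $2$-connected, each component of $B-\{r,r'\}$ has neighbors of both $r$ and $r'$. If there were four components, then three of them would avoid $r''$. They would give three internally disjoint paths from $r$ to $r'$ whose interiors are nonempty and pairwise nonadjacent. This is impossible in the Gallai tree $B-r''$. So $r$ lies in at most three blocks of the Gallai tree $B-r'$. Its neighbors in each of these blocks are covered by two cliques. Together with $\{r'\}$, we obtain seven cliques covering the neighbors of $r$ in $A$.

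Since $Z_B\subseteq A+r$, Claims~\ref{cl:triplet} and~\ref{cl:cover} give
\[
C_1\mu<\val(Z_B)\le\mu+C_0\bigl(1+\pi_b(A)\bigr)\mu .
\]
Hence $\pi_b(A)>1$, and therefore $\val(Z_B)\le C_1\pi_b(A_B)\mu$. This bounds the contribution to $\loss(p,b)$ for every $b$ that occurs in an obstruction with root block $B$. Summing over $b$ with \eqref{eq:budget} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\epsilon=1/(2C+2)$, where $C$ is the constant of Lemma~\ref{lem:loss}. For a feasible pair $(p,b)$, obtain $L_b$ by removing $b$ from the lists of the neighbors of $p$. Then $L_b$ is a degree assignment on $G-p$, and $G-p$ is $L_b$-colorable. Apart from the pairs counted in $\loss(p,b)$, no pair at a vertex of $G-p$ loses value. We distinguish two cases, according to the definition of $\mu$.

Suppose first that $\mu=\val(p)$ for a vertex $p$. Let $\Omega$ be the set of all feasible colors at $p$. By minimality, for each $b\in\Omega$ there is an $L$-coloring $\phi_b$ with $\phi_b(p)=b$ and
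\[
w(\phi_b)\ge w(p,b)+\epsilon\bigl(\val(G)-\mu-\loss(p,b)\bigr).
\]
We have $\sum_{b\in\Omega}w(p,b)=|L(p)|\mu$, and both $|\Omega|$ and $|D|$ are at most $|L(p)|$. So Lemma~\ref{lem:loss} gives
\[
\sum_{b\in\Omega}\bigl(w(\phi_b)-\epsilon\val(G)\bigr)\ge|L(p)|\,\mu\,(1-\epsilon-\epsilon C)\ge0 .
\]
Thus some $\phi_b$ has weight at least $\epsilon\val(G)$, a contradiction.

Suppose now that $\mu$ is the yield of an active string, with the notation of Definition~\ref{def:string}. Write $U_i=B_i-x_{i-1}$. Since $B_i$ cannot be colored from $M_i$, no $L$-coloring gives both $x_{i-1}$ and $x_i$ colors in $M_i$. Hence every $L$-coloring $\phi$ has the following property:
\begin{equation}\label{eq:force}
\text{if $\phi(x_j)\in M_j$, then $\phi(U_i)\subseteq M_i$ and $\phi(x_{i-1})\notin M_i$ for all $i\le j$.}
\end{equation}
In this situation, for $i<j$, no neighbor of $U_i$ outside $U_i$ has a color in $M_i$. So the colors of $M_i$ may be permuted freely on $U_i$.

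Let $p=x_{m-1}$ and $\Omega=M_{m-1}$. As the string is active, the last remark with $j=m$ shows that every color of $\Omega$ is feasible at $p$. The vertex $p$ has $|\Omega|$ neighbors in $B_{m-1}$, and the lists of the inner vertices of $B_m$ avoid $\Omega$. So $|D|\le|\Omega|+1\le2|\Omega|$. By Lemma~\ref{lem:loss}, the average of $\loss(p,b)$ over $b\in\Omega$ is at most $2C\mu$.

Let $U=U_1\cup\dots\cup U_{m-1}$. For each $b\in\Omega$, apply minimality to $G-p$ and $L_b$, with all weights on $U$ set to zero. By \eqref{eq:force}, a pair at $U-p$ that is not counted in $\loss(p,b)$ occurs in the yield, so such pairs have total value at most $\mu$. Also $\val(p)\le\mu$. We thus obtain an $L$-coloring $\phi_b$ with $\phi_b(p)=b$ whose weight outside $U$ is at least
\[
\epsilon\bigl(\val(G)-2\mu-\loss(p,b)\bigr).
\]

Now choose $b\in\Omega$ uniformly at random, and modify $\phi_b$ as follows. For each $i\le m-2$, apply a uniformly random permutation of $M_i$ on $U_i$. On $U_{m-1}$, apply a uniformly random permutation of $M_{m-1}$ that fixes $b$. The result is an $L$-coloring by \eqref{eq:force}.

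For $i\le m-2$, the color of each vertex of $U_i$ is uniform on $M_i$. The same is true for $i=m-1$. Indeed, if $B_{m-1}$ is complete, then given $b$, each inner vertex is uniform on $M_{m-1}\setminus\{b\}$. If $B_{m-1}$ is a cycle, then the two choices of $b$ give the two colorings of the path $U_{m-1}$. So the expected weight on $U$ is the yield $\mu$, and the expected total weight is at least
\[
\mu+\epsilon\bigl(\val(G)-(2+2C)\mu\bigr)=\epsilon\val(G).
\]
This contradiction completes the proof.
\end{proof}

\section{Graphs of Bounded Treewidth}\label{s:tw}

An \emph{$n$-fold cover} of a graph gives each vertex a set of $n$ colors, and each edge a matching between the colors of its two ends. A \emph{coloring} of the cover chooses one color at each vertex so that no two chosen colors are matched. List coloring is the special case in which equal colors are matched. Requests and feasible pairs are defined as before. A class of graphs is \emph{flexibly DP-$n$-colorable} if there is a $\delta>0$ such that a $\delta$ proportion of any request can be satisfied, in any $n$-fold cover of any graph in the class.

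Graphs of treewidth $k$ are $k$-degenerate, so they are flexibly DP-$(k+2)$-colorable by a theorem of Cambie and Cames van Batenburg~\cite{CC}. We show that $k+2$ is the exact threshold for every $k\ge2$.

\begin{theorem}\label{thm:tw}
For every $k\ge2$ and $\delta>0$, there are a chordal graph $G$ of treewidth $k$, a $(k+1)$-fold cover of $G$ in which every pair is feasible, and a request on a set $R$ such that every coloring satisfies the request on fewer than $\delta|R|$ vertices. If $k=2$, then $G$ is outerplanar.
\end{theorem}

\begin{proof}
Let $n=k+1$ and $[n]=\{1,\dots,n\}$. A \emph{link} is an ordered pair $(u,v)$ of adjacent vertices, both with color set $[n]$, whose edge carries a perfect matching. We regard perfect matchings as subsets of $[n]^2$. In a coloring $\phi$, the \emph{state} of the link is $(\phi(u),\phi(v))$.

To \emph{split} a link $(u,v)$ along a perfect matching $\Pi\subseteq[n]^2$, we do the following.
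\begin{itemize}
\item Add a clique $W$ of $n-2$ vertices, each with color set $\Pi$. On the edges inside $W$, match equal colors.
\item Add vertices $u'$ and $v'$ with color set $[n]$. Join each vertex of $W$ to $u,u',v,v'$, and match its color $(i,j)$ to the color $i$ at $u$ and $u'$, and to the color $j$ at $v$ and $v'$.
\item Add the edges $u'v$ and $uv'$, both carrying $\Pi$.
\end{itemize}
The links $(u',v)$ and $(u,v')$ are the \emph{children} of $(u,v)$.

\begin{claim}\label{cl:split}
Suppose that $(u,v)$ has state $(i,j)$. If $(i,j)\notin\Pi$, then both children have state $(i,j)$. If $(i,j)\in\Pi$, then their states are $(i',j)$ and $(i,j')$ for some other member $(i',j')$ of $\Pi$.
\end{claim}

\begin{cproof}
Identify each color of $u$ or $u'$ with the member of $\Pi$ in that row, and each color of $v$ or $v'$ with the member of $\Pi$ in that column. The clique $W$ leaves exactly two members of $\Pi$ unused, and $u,u',v,v'$ all choose among these two. Moreover, $u'$ differs from $v$, and $v'$ differs from $u$. Finally, $u$ and $v$ choose the same member exactly when $(i,j)\in\Pi$. The claim follows.
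\end{cproof}

The state of a link never lies in the matching on its own edge. So splitting a link along that matching \emph{copies} it: both children always have the state of the parent.

Define
\begin{align*}
Y&=\{(1,j):j\in[n]\}\cup\{(i,i-1),(i,i):2\le i\le n\},\\
\Pi_j&=\{(1,j)\}\cup\{(i,i-1):2\le i\le j\}\cup\{(i,i):j<i\le n\}\qquad(j\in[n]).
\end{align*}
Each $\Pi_j$ is a perfect matching contained in $Y$. To \emph{expand} a link, copy $n-1$ times, each time using a link that has not yet been split, to obtain $n$ unsplit links with the same state. Then split the $j$th of them along $\Pi_j$. The resulting $2n$ links are the \emph{successors} of the original link. By Claim~\ref{cl:split}, a state outside $Y$ is inherited by all successors.

\begin{claim}\label{cl:leak}
In every coloring, a link that has been expanded for three generations has a descendant in the third generation whose state is outside $Y$.
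\end{claim}

\begin{cproof}
Suppose that a link with state $(i,j)\in\Pi_h$ is split along $\Pi_h$, and that both children have states in $Y$. By Claim~\ref{cl:split}, there is another member $(i',j')$ of $\Pi_h$ with $\{i,i'\}\times\{j,j'\}\subseteq Y$. The only such rectangles in $Y$ are the sets $\{1,s\}\times\{s-1,s\}$ with $2\le s\le n$. We consider three kinds of states.
\begin{enumerate}
\item The state $(i,i)$ with $i\ge3$ lies in $\Pi_1$, and the opposite corner $(1,i-1)$ does not. The state $(i,i-1)$ with $2\le i\le n-1$ lies in $\Pi_n$, and the opposite corner $(1,i)$ does not. So a link in one of these states has a successor outside $Y$.
\item A link in state $(2,2)\in\Pi_1$ has a successor outside $Y$ or in state $(2,1)$. A link in state $(n,n-1)\in\Pi_n$ has a successor outside $Y$ or in state $(n,n)$. As $n\ge3$, both $(2,1)$ and $(n,n)$ are of kind (1).
\item A link in state $(1,j)\in\Pi_j$ has a successor whose state is not in row $1$. That state is outside $Y$, or of kind (1) or (2).
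\end{enumerate}
These cases cover $Y$, and the claim follows.
\end{cproof}

Start with a single link, and expand it for $3t$ generations. By Claim~\ref{cl:leak}, in every coloring the proportion of links in the last generation with state in $Y$ is at most $(1-(2n)^{-3})^t$. This is less than $\delta$ for large $t$. Finally, copy each link $(u,v)$ of the last generation, and request the color $1$ at the new vertex $u'$. These vertices are distinct, and the request at $u'$ is satisfied only if the state of $(u,v)$ lies in row $1$, which is contained in $Y$.

The resulting graph $G$ is built by repeatedly adding a vertex whose neighbors form a clique of size at most $k$, and it contains $K_{k+1}$. So it is chordal and has treewidth $k$. Any vertex of such a graph is the first in some ordering in which each vertex has at most $k$ earlier neighbors. Coloring greedily shows that every pair is feasible. If $k=2$, then each new vertex is joined to the two ends of an edge, and no edge is used twice for this purpose. Hence $G$ is outerplanar.
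\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} determines the weighted flexibility proportion for lists of degree size up to an absolute constant. We have made no attempt to optimize this constant. In the unweighted setting of Brooks' theorem, the proportion $\frac1{6\Delta}$ of~\cite{BMS} is better than what our proof gives, and it would be interesting to find the best $\epsilon$ in general. It is also natural to ask whether Theorem~\ref{thm:main} holds for DP-colorings. Our proof does not carry over as written, since Claim~\ref{cl:triplet} uses the fact that vertices with equal neighborhoods and equal lists are interchangeable.

We do not settle the list version of the treewidth question of~\cite{BMS}. Theorem~\ref{thm:tw} shows that list coloring and DP-coloring differ sharply here: with three colors, outerplanar graphs allow the optimal proportion $\frac13$ in the first setting and no positive proportion in the second. So the arguments for treedepth and pathwidth in~\cite{CC}, which apply to all covers, cannot extend to treewidth. A positive answer for all $k$ would have to use the special structure of lists.

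\end{document}
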